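# Three-dimensional vector solitons in nonlinear isotropic chiral metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the time-harmonic Maxwell equations in a lossless isotropic chiral Kerr metamaterial have exact vector solitons that decay exponentially in all three spatial directions. They exist at every gap frequency close to a zero of the permittivity, for any nonzero chirality. Each one binds a Beltrami component with negative-real refractive index to one with positive-real refractive index. We also determine the self-trapping threshold: at the band edge, the least integrated intensity of a small-amplitude soliton is $4/(\alpha_1\mu\omega^3|\kappa|)$. This value follows from a sharp Fourier extension inequality for Beltrami fields, which we prove. Its constant is half the scalar one, and it has no extremizers.

## 1. Introduction

Chirality allows one of the two refractive indices of an isotropic material to have a negative real part, even when the permittivity and the permeability are not both negative [1,2]. Nonlinear waves in negative-index and chiral media are usually described by envelope equations of the nonlinear Schrödinger (NLS) type [3,4].

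Tsitsas, Lakhtakia and Frantzeskakis [5] combined the two effects. They formally derived coupled NLS equations for the two Beltrami components of a wave travelling along a fixed axis. For sufficiently strong chirality, they found numerically a spectral interval in which these equations are close to the Manakov system, and so predicted vector solitons. Those solitons are approximate. They are also uniform across the axis, so their energy is infinite. The later work on chiral solitons known to us also rests on envelope equations.

Exact three-dimensional solutions are known for *achiral* nonlinear Maxwell equations, for example under cylindrical symmetry [6] or with non-Kerr nonlinearities [7]. For the pure Kerr law, gradient fields obstruct the usual construction of ground states [8]. A separate line of work concerns dispersion that is minimal on a sphere, as it is at a chiral band edge. Solitons of this kind were studied numerically and variationally in spin-orbit-coupled condensates [9]. For the scalar biharmonic NLS equation, Refs. [10,11] related them to the Stein–Tomas inequality, whose sharp scalar form on the two-sphere is due to Foschi [12] (see Ref. [13] for higher exponents).

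In this paper, we treat the material of Ref. [5], without losses, directly at the level of the Maxwell equations. We obtain bright-bright solitons that are exact and have finite energy, with no lower bound on the strength of the chirality, and we find their sharp threshold. The scalar theory does not give this threshold, because the polarization of a Beltrami wave turns with its direction of propagation. The required vector inequality is, to our knowledge, new.

Section 2 reduces the Maxwell equations and proves the inequality. Section 3 states and proves the results on solitons, and Sec. 4 discusses their scope.

## 2. Reduction of the Maxwell equations

### 2.1. Constitutive relations

We set $\epsilon_0=\mu_0=1$ and use the time dependence $e^{-i\omega t}$. The constitutive relations of Ref. [5] are

$$
\begin{aligned}
\mathbf D&=(\epsilon+\alpha_1|\mathbf E|^2+\beta_1|\mathbf H|^2)\mathbf E+i\kappa\mathbf H,\\
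\mathbf B&=(\mu+\alpha_2|\mathbf E|^2+\beta_2|\mathbf H|^2)\mathbf H-i\kappa\mathbf E .
\end{aligned}\tag{1}
$$

As in that work, the Kerr terms depend on the magnitudes of the phasors, so no harmonics are generated. We make two assumptions.

- The functions $\epsilon,\mu,\kappa$ are real and continuous near a frequency $\omega_0>0$, with $\epsilon(\omega_0)=0$, $\mu(\omega_0)>0$ and $\kappa(\omega_0)\neq0$. On one side of $\omega_0$, called the *gap*, we have $\epsilon<0$.
- We have $\alpha_1>0$ and $\alpha_2=\beta_1=:\beta$, so that the nonlinearity derives from a potential. The real numbers $\beta$ and $\beta_2$ are arbitrary.

A spatial inversion reverses the sign of $\kappa$, so we take $\kappa>0$. For $\omega$ in the gap, define

$$
k=\omega\kappa,\qquad \lambda=\omega\sqrt{-\epsilon\mu},\qquad \gamma=\omega^2\mu,\qquad g=\gamma\alpha_1,\qquad \mathcal D=\nabla\times{}-k .
$$

With $\mathbf G=i\mathbf H$ and $u=(\mathbf E,\mathbf G)$, the Maxwell equations become

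$$
\mathcal D\mathbf G-\omega\epsilon\mathbf E=\omega F_1(u),\qquad
\mathcal D\mathbf E-\omega\mu\mathbf G=\omega F_2(u). \tag{2}
$$

Here $F=(F_1,F_2)$ is the gradient of

$$
\Phi(u)=\tfrac14\left(\alpha_1|\mathbf E|^4+2\beta|\mathbf E|^2|\mathbf G|^2+\beta_2|\mathbf G|^4\right).
$$

The two divergence equations follow from Eq. (2). A *soliton* is a nonzero solution $u\in L^2(\mathbb R^3)\cap L^\infty(\mathbb R^3)$, and its *integrated intensity* is $N=\int|\mathbf E|^2d\mathbf r$.

The Beltrami components are $\mathbf Q^\pm=\frac12[\mathbf E\pm\omega\mu\mathbf G/(i\lambda)]$. In the linear limit they obey

$$
\nabla\times\mathbf Q^\pm=\pm\omega n^\pm\mathbf Q^\pm,\qquad n^\pm=\pm\kappa+i\lambda/\omega . \tag{3}
$$

Hence $\operatorname{Re}n^-<0<\operatorname{Re}n^+$ throughout the gap near $\omega_0$.

Below, $\|\cdot\|_q$ is the $L^q$ norm and $\langle\cdot,\cdot\rangle$ is the real part of the $L^2$ product. The Fourier transform is unitary. Limits refer to $\omega\to\omega_0$ in the gap, so that $\lambda\to0$, and constants $C$ do not depend on $\omega$.

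### 2.2. Propagation near the band edge

Put $L=\mathcal D^2+\lambda^2$ and $T\mathbf V=(\mathbf V,\mathcal D\mathbf V/\omega\mu)$. Eliminating $\mathbf G$ from Eq. (2) gives $L\mathbf E=\gamma T^*F$, and therefore

$$
u=\gamma TL^{-1}T^*F-(0,F_2/\mu). \tag{4}
$$

At wave vector $\mathbf p$, the curl has the eigenvalues $\pm|\mathbf p|$ and $0$. Thus $L$ is small only for positive-helicity waves near the sphere $|\mathbf p|=k$. Let $\Pi$ be the orthogonal projection onto positive-helicity waves in the shell $k/2\le|\mathbf p|\le3k/2$, and define

$$
KF=\gamma T(1-\Pi)L^{-1}T^*F-(0,F_2/\mu).
$$

On the range of $1-\Pi$, which contains all gradient fields, we have $|\mathcal D|\ge k/2$. So $K$ is a Hermitian Fourier multiplier that is bounded *uniformly in* $\lambda$. This is where $\kappa\ne0$ is essential. Both $\Pi$ and $K$ map real fields to real fields.

With $\mathbf U=\Pi\mathbf E$, the Maxwell equations are exactly equivalent to

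$$
u=T\mathbf U+KF(u),\qquad L\mathbf U=\gamma\,\Pi T^*F(u). \tag{5}
$$

### 2.3. A sharp inequality for Beltrami fields

Let $f\in L^2(S^2;\mathbb C^3)$ satisfy $i\xi\times f(\xi)=f(\xi)$. Then

$$
\mathcal Ef(\mathbf r)=\int_{S^2}f(\xi)e^{i\xi\cdot\mathbf r}d\sigma(\xi)
$$

is a Beltrami field: $\nabla\times\mathcal Ef=\mathcal Ef$.

**Lemma.** *For every such $f\neq0$,*

$$
\|\mathcal Ef\|_4^4<8\pi^4\|f\|_2^4 . \tag{6}
$$

*The constant is optimal, even among real fields. If $\mathcal Ef$ is real, then*

$$
\|\mathcal Ef\|_4^4\le8\pi^4\iint\Big(1-\tfrac{3}{4000}|\xi\times\xi'|^2\Big)|f(\xi)|^2|f(\xi')|^2\,d\sigma\,d\sigma' . \tag{7}
$$

For scalar functions, the sharp constant is $16\pi^4$ and is attained by constants [12]. From Ref. [12] we take the quadrilinear formulation and the identity $s_2+s_3+s_4=1$ below. We replace its linear weight by a quintic one and keep the polarization phases.

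*Step 1: reduction to real fields.* The real and imaginary parts of $\mathcal Ef$ are Beltrami fields $\mathcal Ef'$ and $\mathcal Ef''$. They satisfy

$$
\|f\|_2^2=\|f'\|_2^2+\|f''\|_2^2,\qquad \|\mathcal Ef\|_4^2\le\|\mathcal Ef'\|_4^2+\|\mathcal Ef''\|_4^2 .
$$

So Eq. (6) follows from Eq. (7), and the real and complex optimal constants agree. Assume from now on that $f(-\xi)=\overline{f(\xi)}$. By density and Fatou's lemma, we may take $f$ smooth.

*Step 2: symmetrization.* Write $f_j=f(\xi_j)$ and $d\Sigma=\delta(\xi_1+\dots+\xi_4)\,d\sigma_1\cdots d\sigma_4$. With a bilinear dot product, Plancherel's theorem gives

$$
\|\mathcal Ef\|_4^4=(2\pi)^3\int(f_1\cdot f_2)(f_3\cdot f_4)\,d\Sigma .
$$

On the support of $\Sigma$, the numbers $s_j=|\xi_1+\xi_j|^2/4$ satisfy $s_2+s_3+s_4=1$. Let

$$
w=s_2^5+5s_2^4(s_3+s_4)+10s_2^3(s_3+s_4)^2+15s_2^2s_3s_4(s_3+s_4).
$$

The three cyclic permutations of $w$ add up to $(s_2+s_3+s_4)^5=1$. Since $\Sigma$ is symmetric,

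$$
\|\mathcal Ef\|_4^4=(2\pi)^3\!\int w\,\big[(f_1\cdot f_2)(f_3\cdot f_4)+(f_1\cdot f_3)(f_2\cdot f_4)+(f_1\cdot f_4)(f_2\cdot f_3)\big]d\Sigma . \tag{8}
$$

*Step 3: diagonalization on circles.* Fix $\eta=\xi_1+\xi_2$ and write $s=s_2$, $\bar s=1-s$ and $x=\sqrt s=|\eta|/2$. Take $\eta$ as the polar axis, and let $\xi(\varphi)$ run over the circle $\cos\theta=x$. Then

$$
\xi_1=\xi(\varphi),\quad \xi_2=\xi(\varphi+\pi),\quad \xi_3=-\xi(\varphi'),\quad \xi_4=-\xi(\varphi'+\pi),
$$

$$
d\sigma_1d\sigma_2=|\eta|^{-1}d\eta\,d\varphi,\qquad d\Sigma=|\eta|^{-2}d\eta\,d\varphi\,d\varphi' .
$$

On this circle $f=f_0(\varphi)\,\mathbf e(\varphi)$, where $\mathbf e=(\hat{\boldsymbol\theta}+i\hat{\boldsymbol\varphi})/\sqrt2$. With $\psi=\varphi-\varphi'$, one finds $\mathbf e(\varphi)\cdot\mathbf e(\varphi+\pi)=\bar s$ and

$$
\mathbf e(\varphi)\cdot\overline{\mathbf e(\varphi')}=P(\psi):=\tfrac12\bar s+\tfrac14(1+x)^2e^{-i\psi}+\tfrac14(1-x)^2e^{i\psi}.
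$$

Set $h(\varphi)=f_0(\varphi)f_0(\varphi+\pi)$. The bracket in Eq. (8) equals $h(\varphi)\overline{h(\varphi')}\,\mathcal K(\psi)$, where

$$
\mathcal K=\bar s^2+P(\psi)^2+P(\psi+\pi)^2=\tfrac74\bar s^2+\tfrac18(1+x)^4e^{-2i\psi}+\tfrac18(1-x)^4e^{2i\psi}.
$$

Since $s_3=\bar s\sin^2(\psi/2)$ and $s_4=\bar s\cos^2(\psi/2)$, the weight is

$$
w=s^2\Lambda(s)-\tfrac{15}8s^2\bar s^3\cos2\psi,\qquad
\Lambda(s)=s^3+5s^2\bar s+10s\bar s^2+\tfrac{15}8\bar s^3 .
$$

The Fourier coefficients of $\mathcal K$ are nonnegative. Those of $w\mathcal K$ are therefore real and at most

$$
M=s^2\Lambda\max\{(1+x)^4/8,\;7\bar s^2/4\}.
$$

By Parseval's identity, the integral over $\varphi$ and $\varphi'$ is at most $2\pi M\int|h|^2d\varphi$. Put $\Gamma(s)=M/(2x)$. Because $|f|$ is even, and $\xi_2\to-\xi_2$ exchanges $s$ and $\bar s$, we obtain

$$
\|\mathcal Ef\|_4^4\le8\pi^4\iint\big[\Gamma(s)+\Gamma(\bar s)\big]|f_1|^2|f_2|^2\,d\sigma_1d\sigma_2 . \tag{9}
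$$

*Step 4: an inequality in one variable.* Let $\zeta=s\bar s=|\xi_1\times\xi_2|^2/4$. The identity $(1+x)^4=8x(1+s)+(1-x)^4$ gives

$$
\Gamma(s)=\tfrac12s^2(1+s)\Lambda(s)+\zeta\Lambda(s)\max\{R_1,R_2\}, \tag{10}
$$

$$
R_1=\frac{x(1-x)^3}{16(1+x)},\qquad R_2=\frac{7x\bar s}{8}-\frac{s(1+s)}{2\bar s}.
$$

The first term of Eq. (10), summed over $s$ and $\bar s$, equals

$$
1-\tfrac12\zeta+\tfrac7{16}\zeta^2-\tfrac{33}8\zeta^3 .
$$

This is at most $1-0.488\,\zeta$, because $\frac7{16}\zeta-\frac{33}8\zeta^2\le\frac{49}{4224}<0.012$. The second term is controlled by three bounds.

- We have $\Lambda\le\frac52$, since $\frac52-\Lambda=\frac32s^3+\frac58\bar s(2s-\bar s)^2$.
- For $s\ge\frac12$, we have $R_2\le\frac7{16}-\frac34<0$ and $R_1\le(1-x)^3/32<0.001$.
- For $s\le\frac12$, we have $R_1\le27/4096$ and $R_2<0.193$. To see the latter, note that $R_2\le R(x):=\frac78(x-x^3)-\frac12x^2-x^4$. Here $R''\le-1$, $R(0.35)<0.19248$ and $0<R'(0.35)<0.032$. Hence $R<0.19248+\frac12(0.032)^2<0.193$.

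It follows that

$$
\Gamma(s)+\Gamma(\bar s)\le1-0.488\,\zeta+\tfrac52(0.194)\,\zeta=1-0.003\,\zeta .
$$

With Eq. (9), this proves Eq. (7).

*Step 5: optimality.* We use Gaussian beams, as in Ref. [14]. On a cap around $\hat{\mathbf z}$, let $f$ be $\exp(-|\xi_\perp|^2/2\tau^2)$ times a continuous unit vector of positive helicity. As $\tau\to0$, we have $\|f\|_2^2\sim\pi\tau^2$ and, pointwise,

$$
\tau^{-2}\big|\mathcal Ef(\mathbf r_\perp/\tau,\,z/\tau^2)\big|\to\frac{2\pi}{\sqrt{1+z^2}}\exp\Big(-\frac{|\mathbf r_\perp|^2}{2(1+z^2)}\Big).
$$

The fourth power of the limit has integral $8\pi^6$. Fatou's lemma gives $\liminf\|\mathcal Ef\|_4^4/\|f\|_2^4\ge8\pi^4$. ∎

### 2.4. Fields with spectrum in the shell

We pass from the sphere to the shell by radial superposition, following Refs. [10,11]. For $\mathbf U$ in the range of $\Pi$, write $\mathbf U=\int\mathbf U_\rho\,d\rho$ with

$$
\mathbf U_\rho(\mathbf r)=(2\pi)^{-3/2}\rho^2\,\mathcal E[\hat{\mathbf U}(\rho\,\cdot)](\rho\mathbf r),\qquad
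a(\rho)=\rho\,\|\hat{\mathbf U}(\rho\,\cdot)\|_{L^2(S^2)} .
$$

Set $\Delta=(\rho-k)^2+\lambda^2$. Then $\|\mathbf U\|_2^2=\int a^2d\rho$, and we define

$$
\|\mathbf U\|_*^2=\lambda^{-2}\langle\mathbf U,L\mathbf U\rangle=\lambda^{-2}\!\int\Delta a^2d\rho=\|\mathbf U\|_2^2+\lambda^{-2}\|\mathcal D\mathbf U\|_2^2 .
$$

After rescaling, the Lemma reads

$$
\|\mathbf U_\rho\|_4\le c_\rho\,a(\rho),\qquad c_\rho=(\rho/8\pi^2)^{1/4}. \tag{11}
$$

By duality, if $\mathbf U=\Pi\mathbf V$, then for almost every $\rho$

$$
a(\rho)\le c_\rho\|\mathbf V\|_{4/3}. \tag{12}
$$

By concavity, replacing $\rho^{1/2}$ by $k^{1/2}$ can only increase its integral over the shell against a nonnegative even function of $\rho-k$. Also $\int_{\mathbb R}d\rho/\Delta=\pi/\lambda$. The Minkowski and Cauchy–Schwarz inequalities now give

$$
\|\mathbf U\|_4^4\le\Big(\int c_\rho a\,d\rho\Big)^4\le\frac k8\,\lambda^2\|\mathbf U\|_*^4, \tag{13}
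$$

$$
\|\hat{\mathbf U}\|_1\le C\lambda^{1/2}\|\mathbf U\|_*,\qquad \|\mathcal D\mathbf U\|_4\le C\|\mathcal D\mathbf U\|_2 . \tag{14}
$$

The constant $k/8$ is asymptotically optimal among real fields. Indeed, fix $f$ with $\mathcal Ef$ real and $\|f\|_2=1$, and take $\mathbf U_\rho=(\lambda/\pi\Delta)\,\mathcal Ef(\rho\mathbf r)$. Then $\lambda^2\|\mathbf U\|_*^4=64\pi^4k^{-4}+o(1)$, and $\mathbf U-\mathcal Ef(k\,\cdot)\to0$ pointwise. By Fatou's lemma,

$$
\frac{\|\mathbf U\|_4^4}{\lambda^2\|\mathbf U\|_*^4}\ge\frac{k\,\|\mathcal Ef\|_4^4}{64\pi^4}-o(1).
$$

By the Lemma, $f$ can be chosen so that the right side is arbitrarily close to $k/8$.

## 3. Vector solitons

Under the assumptions of Sec. 2.1, define

$$
N_c=\lim_{\omega\to\omega_0}\frac4{gk}=\frac{4}{\alpha_1\,\mu(\omega_0)\,\omega_0^3\,|\kappa(\omega_0)|}. \tag{15}
$$

**Theorem.**

*(a) Every sequence of solitons with gap frequencies $\omega\to\omega_0$ and $\|u\|_\infty\to0$ satisfies $\liminf N\ge N_c$.*

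*(b) At every gap frequency sufficiently close to $\omega_0$, there is a smooth, exponentially decaying soliton with real $\mathbf E$ and $\mathbf G$. These solitons satisfy*

$$
N\to N_c,\qquad \|u\|_\infty=O(\lambda^{1/2}),\qquad \|\mathbf H\|_2=O(\lambda).
$$

*(c) Let $\hat{\mathbf e}_\pm=(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$. After a rotation that may depend on $\omega$, the solitons of part (b) have the form*

$$
\mathbf E=\hat{\mathbf e}_+\,q(\mathbf r)\,e^{ikz}+\hat{\mathbf e}_-\,\overline{q(\mathbf r)}\,e^{-ikz}+o(1)\quad\text{in }L^2,\qquad \|\nabla q\|_2\to0 . \tag{16}
$$

Since $\mathbf E$ and $\mathbf G$ are real, $|\mathbf Q^+|=|\mathbf Q^-|$ everywhere, so both Beltrami components are present. The wave numbers in Eq. (16) are $\pm k=\omega\operatorname{Re}n^\pm$. The two-carrier form assumed in Ref. [5] thus emerges from the Maxwell equations, now with envelopes localized in three dimensions.

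As an example, take the Lorentz–Condon parameters of Ref. [5], drop the linewidths, and set $\omega_\epsilon=1$:

$$
\epsilon=1-\frac{0.81}{\omega^2-1},\qquad \mu=1-\frac{0.64}{\omega^2-0.64},\qquad \kappa=\frac{0.5\,\omega}{\omega^2-0.36}.
$$

The edge is $\omega_0=\sqrt{1.81}\approx1.345$, at the lower end of the Manakov interval reported there. We find $\mu(\omega_0)\approx0.453$, $\kappa(\omega_0)\approx0.464$ and $N_c\approx7.8/\alpha_1$. The Theorem still applies when $0.5$ is replaced by any nonzero number.

### 3.1. The self-trapping threshold

We prove part (a), and may assume that $N$ stays bounded. Let $m=\|u\|_\infty$ and $v=KF(u)$.

From $\|v\|_2\le Cm^2\|u\|_2$ and Eq. (5), we get $\|u\|_2\le C\|\mathbf U\|_2\le C$. In particular $\mathbf U\ne0$, and $\|u\|_4^2\le m\|u\|_2\to0$. The spectrum of $\mathbf U$ is bounded, so $\|v\|_\infty\le m+C\|\mathbf U\|_2\le C$. Hence

$$
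\|v\|_4^2\le\|v\|_\infty\|v\|_2\le Cm\|u\|_4^2 .
$$

Next, put $A=\langle\mathbf U,L\mathbf U\rangle=\gamma\langle T\mathbf U,F(u)\rangle$. Then $A\le C\|u\|_4^4$, and Eq. (14) gives $\|\mathcal D\mathbf U\|_4\le CA^{1/2}=o(\|u\|_4)$. Thus $\|u-(\mathbf U,0)\|_4=o(\|u\|_4)$. It follows that

$$
A=(1+o(1))\,g\|\mathbf U\|_4^4,\qquad
\|F_1\|_{4/3}=(1+o(1))\,\alpha_1\|\mathbf U\|_4^3,\qquad
\|F_2\|_{4/3}=o(\|\mathbf U\|_4^3). \tag{17}
$$

Applying Eq. (12) to the second of Eqs. (5), and using Eq. (17), we obtain

$$
\Delta^2a^2\le Y\,(\rho/k)^{1/2},\qquad Y=(1+o(1))\,\frac{A^{3/2}}{\pi\sqrt{2N_c}} . \tag{18}
$$

We also need the bound, valid for all $b>0$,

$$
I:=\int_{\mathbb R}\frac{(\Delta-b^2)_+}{\Delta^2}\,d\rho\le\frac{2\pi}{3b}\sqrt{\frac23}. \tag{19}
$$

For $\lambda\ge b$, we have $I=\pi/\lambda-\pi b^2/(2\lambda^3)$. This is largest at $\lambda^2=3b^2/2$, where equality holds in Eq. (19). For $\lambda<b$, substitute $y^2=\Delta-b^2$. Since $|d\rho|\le|dy|$, the integral is at most its value at $\lambda=b$.

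Now choose $b^2=A/(3N_c)$. Equations (18) and (19), with the concavity remark of Sec. 2.4, give

$$
A-\frac{A}{3N_c}\|\mathbf U\|_2^2=\int(\Delta-b^2)\,a^2d\rho\le YI\le\Big(\frac23+o(1)\Big)A .
$$

Therefore $N\ge\|\mathbf U\|_2^2\ge N_c-o(1)$, which is part (a).

Equation (18) also yields an upper bound, needed below:

$$
\|\mathbf U\|_2^2\le\frac{\pi Y}{2\lambda^3}=(1+o(1))\,\frac{\|\mathbf U\|_*^3}{2\sqrt{2N_c}} . \tag{20}
$$

### 3.2. Existence and localization

*Elimination of the nonresonant field.* Let $\mathcal H$ be the Hilbert space of real fields in the range of $\Pi$, with norm $\|\cdot\|_*$. Let $W$ be the Banach algebra with norm

$$
\|u\|_W=(2\pi)^{-3/2}\int e^{|\mathbf p|}|\hat u|\,d\mathbf p .
$$

This norm controls the supremum of $u$ and of each of its derivatives. The operator $K$ is uniformly bounded on both $W$ and $L^2$.

For $\|\mathbf U\|_*^2<5N_c$, Eq. (14) gives $\|T\mathbf U\|_W\le C\lambda^{1/2}$. Consider the real fields $v\in W\cap L^2$ with $\|v\|_W\le\lambda^{1/2}$. For small $\lambda$, the map $v\mapsto KF(T\mathbf U+v)$ preserves this set and has Lipschitz constant $O(\lambda)$ in both norms. It has a unique fixed point $v(\mathbf U)$, which is smooth in $\mathbf U$ by the implicit function theorem. Moreover,

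$$
\|v\|_W\le C\lambda^{3/2},\qquad \|v\|_2\le C\lambda,\qquad \|v\|_4\le C\lambda^{5/4}.
$$

So $u=T\mathbf U+v(\mathbf U)$ solves the first of Eqs. (5). By Eqs. (13) and (14),

$$
\|u\|_\infty+\|u\|_4\le C\lambda^{1/2},\qquad \|u-(\mathbf U,0)\|_4\le C\lambda . \tag{21}
$$

*The reduced functional.* Define

$$
J(\mathbf U)=\tfrac12\|\mathbf U\|_*^2-\gamma\lambda^{-2}\Big[\int\Phi(u)\,d\mathbf r-\tfrac12\langle F(u),KF(u)\rangle\Big].
$$

Since $K$ is Hermitian, the terms containing the derivative of $v$ cancel, and

$$
dJ(\mathbf U)\mathbf V=\lambda^{-2}\langle L\mathbf U-\gamma T^*F(u),\mathbf V\rangle .
$$

Critical points of $J$ therefore solve the second of Eqs. (5).

Write $J=J_0+\Theta$, with $J_0=\frac12\|\mathbf U\|_*^2-\frac14g\lambda^{-2}\|\mathbf U\|_4^4$. Equation (21) gives

$$
|\Theta|\le C\lambda^{-2}\big(\lambda^{5/2}+\lambda^3\big),\qquad
|d\Theta\,\mathbf V|\le C\lambda^{-2}\big(\lambda^2\|\mathbf V\|_4+\lambda^{3/2}\|\mathcal D\mathbf V\|_4\big).
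$$

By Eqs. (13) and (14), both $\Theta$ and $d\Theta$ are $O(\lambda^{1/2})$. Choose a smooth cutoff $\chi$ that equals $1$ below $3N_c$ and $0$ above $4N_c$. Then $\tilde J=J_0+\chi(\|\mathbf U\|_*^2)\,\Theta$ is a $C^1$ functional on all of $\mathcal H$, with $\tilde J(0)=0$.

*The mountain pass.* On the sphere $\|\mathbf U\|_*^2=2N_c$, Eq. (13) gives $\tilde J\ge N_c/2-o(1)$. Along the ray through a field that is asymptotically optimal in Eq. (13), $\tilde J$ stays below $N_c/2+o(1)$ and tends to $-\infty$. The mountain-pass level, the infimum of $\max\tilde J$ over paths from $0$ to a distant point of this ray, is thus $\ell=N_c/2+o(1)$.

Fix a small $\lambda$. For a $C^1$ functional with this geometry, the mountain-pass theorem provides, without any compactness assumption, a sequence with $\tilde J(\mathbf U_j)\to\ell$ and $d\tilde J(\mathbf U_j)\to0$ [15]. We have

$$
4\tilde J(\mathbf U)-d\tilde J(\mathbf U)\mathbf U=\|\mathbf U\|_*^2+O(\lambda^{1/2}).
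$$

The sequence is therefore bounded, and $\|\mathbf U_j\|_*^2=2N_c+o(1)$ for large $j$. In particular, $\tilde J=J$ near $\mathbf U_j$.

From $dJ(\mathbf U_j)\mathbf U_j\to0$ we get $g\|\mathbf U_j\|_4^4\ge N_c\lambda^2$, and hence $\|\mathbf U_j\|_\infty^2\ge\lambda^2/(3g)$. Translate each $\mathbf U_j$ so that its modulus is largest at the origin.

The fields $\mathbf U_j$ and $u_j$ are bounded in $W\cap L^2$. Along a subsequence they converge weakly in $L^2$ and locally uniformly, so $F(u_j)$ converges weakly in $L^2$ to $F(u)$. The limit $u$ solves both of Eqs. (5), and $\mathbf U(0)\ne0$. It is smooth and satisfies

$$
\|u\|_\infty\le C\lambda^{1/2},\qquad \|v\|_2\le C\lambda,\qquad \|\mathbf U\|_*^2\le2N_c+o(1). \tag{22}
$$

Section 3.1 now applies to these solitons. Equations (20) and (22) give $N\le N_c+o(1)$, so $N\to N_c$ by part (a). Also $\|\mathbf H\|_2\le C\|\mathcal D\mathbf U\|_2+\|v\|_2=O(\lambda)$.

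*Exponential decay.* Let $\mathcal M$ be the linear operator on the left of Eq. (2). By Eq. (4), it has a bounded inverse on $L^2$ for each $\lambda>0$. With $\phi=b\min(|\mathbf r|,r_0)$,

$$
\big|\mathcal M(e^\phi u)\big|\le\big(b+C|u|^2\big)\,e^\phi|u| .
$$

The field $u$ is square integrable and uniformly continuous, so it tends to zero at infinity. For small $b$, the coefficient on the right is thus below $\frac12\|\mathcal M^{-1}\|^{-1}$ outside a fixed ball. This bounds $\|e^\phi u\|_2$ independently of $r_0$, so $e^{b|\mathbf r|}u\in L^2$. Since $\nabla u$ is bounded, $u$ also decays exponentially pointwise. Part (b) is proved.

### 3.3. Emergence of the two carriers

Equations (13), (17) and (22) force $\|\mathbf U\|_*^2\to2N_c$. They also show that both inequalities in Eq. (13) are asymptotically equalities.

Let $\boldsymbol\Psi=|\mathbf U|^2\mathbf U/\|\mathbf U\|_4^3$, which has unit norm in $L^{4/3}$. Then

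$$
\int\langle\boldsymbol\Psi,\mathbf U_\rho\rangle\,d\rho=\|\mathbf U\|_4=(1-o(1))\int c_\rho a\,d\rho .
$$

So there is a radius $\rho$ for which the real field $\mathbf V=\mathbf U_\rho/(c_\rho a)$ obeys $\|\mathbf V\|_4\le1$ and $\langle\boldsymbol\Psi,\mathbf V\rangle\to1$. By uniform convexity, $\mathbf V-\mathbf U/\|\mathbf U\|_4\to0$ in $L^4$.

Let $\nu$ be the probability measure on $S^2$ proportional to $|\hat{\mathbf U}(\rho\xi)|^2d\sigma$. Since $\|\mathbf V\|_4\to1$, Eq. (7) gives $\iint|\xi\times\xi'|^2d\nu\,d\nu'\to0$. Hence some direction $\xi_0$ satisfies $\int|\xi\times\xi_0|^2d\nu\to0$. We rotate $\xi_0$ to $\hat{\mathbf z}$.

Fix $\delta>0$. Let $X$ be a smooth, even, angular Fourier multiplier with values in $[0,1]$. Take it equal to $1$ near $\pm\hat{\mathbf z}$ and to $0$ at angles larger than $\delta$ from these poles. On the shell it agrees with a smooth compactly supported function, so it is $L^4$-bounded on fields with spectrum there.

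By Eq. (11), $\|(1-X)\mathbf V\|_4\to0$. Consequently $\|X\mathbf U\|_4=(1+o(1))\|\mathbf U\|_4$. Applying Eq. (13) to $X\mathbf U$ gives $\|X\mathbf U\|_*\ge(1-o(1))\|\mathbf U\|_*$. The part of $\hat{\mathbf U}$ at angles larger than $\delta$ therefore tends to zero in $L^2$.

Finally, $\|\mathcal D\mathbf U\|_2+\|\mathbf E-\mathbf U\|_2=O(\lambda)$. Up to $o(1)$ in $L^2$, the spectrum of $\mathbf E$ thus lies in shrinking balls around $\pm k\hat{\mathbf z}$. The positive-helicity polarizations at these two points are $\hat{\mathbf e}_\pm$, and $\mathbf E$ is real. This gives Eq. (16) and completes the proof of the Theorem. ∎

## 4. Conclusions

We have shown that an isotropic chiral Kerr metamaterial supports exact bright-bright vector solitons localized in three dimensions. Any nonzero chirality suffices, and the threshold (15) is inversely proportional to it. Using the scalar Stein–Tomas constant would underestimate this threshold by a factor of two. The scalar extremizer is also spherically symmetric, whereas the solitons found here select an axis and two opposite carriers.

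Other band edges follow by symmetry. The substitution $\mathbf G\to-\mathbf G$ reverses the signs of $\epsilon$, $\mu$ and the Kerr coefficients. The exchange $\mathbf E\leftrightarrow\mathbf G$ swaps $(\epsilon,\alpha_1)$ with $(\mu,\beta_2)$. The Theorem therefore also covers zeros of $\epsilon$ with $\mu<0$ and $\alpha_1<0$, and zeros of $\mu$ with $\epsilon\beta_2>0$.

The small-amplitude condition in part (a) cannot be dropped. For $\beta=\beta_2=0$, take $\mathbf E=\sqrt{(k^2+\lambda^2)/g}\;\hat{\mathbf r}$ inside a ball and zero outside, with $\mathbf G=-k\mathbf E/\omega\mu$. This is a discontinuous solution of Eq. (2), of the type noted in Ref. [6], and its intensity shrinks with the ball.

Our solitons are stationary solutions of the lossless model (1) near a band edge. We have not proved that they are stable, and we have not treated moving or dark solitons. Stability would require a passive time-domain model of the material, and is the natural next question.
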